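\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{nonexample}[thm]{Non-Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\yes}{\ensuremath{\checkmark}}
\newcommand{\no}{\ensuremath{\times}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

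\title{When Is a Composite of Monads a Monad?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A distributive law makes the composite of two monads a monad, but a composite can be a monad without one. Many pairs of monads are known to have no distributive law. Only a few composites are known to have no monad structure at all.

We study this question for all composites of accessible set functors with one or more copies of the powerset functor. If such a composite is a non-trivial monad, then the powerset occurs once, the functor outside it is polynomial, and the functor inside it preserves weak pullbacks and has the identity as a summand. These conditions are also sufficient, provided the outer functor does not have too many constants. No assumption is made about the monad structure or about equational presentations. We also prove that placing finite non-deterministic or probabilistic choice over any monad with a Taylor term never gives a monad, that lists of elements of free Abelian groups do not form a monad, as Beck suspected in 1969, and we decide exactly which composites from the Boom hierarchy, of any length, are monads.
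\end{abstract}

\maketitle

\section{Introduction}

Monads model computational effects~\cite{Moggi}, and programs rarely have just one effect. The simplest way to combine monads $S$ and $T$ is to compose their functors. This raises a basic question: when is $TS$ again a monad?

Beck~\cite{Beck} gave a sufficient condition, the existence of a distributive law $ST\Rightarrow TS$. A good deal is now known about when this condition fails. A counterexample of Plotkin excludes a law for probability and non-determinism~\cite{VW}. Zwart and Marsden~\cite{ZM} developed this counterexample, and further ideas of their own, into three families of no-go theorems. Salamanca~\cite{Salamanca} treated lattices. Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{GHNSW} recently showed that an accessible functor has a distributive law over the powerset monad~$\Pow$ exactly when it preserves weak pullbacks.

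Beck's condition is not necessary, so these results leave the basic question open. For instance, the list monad $\mL$ has no distributive law over itself, and yet Klin observed that $\mL\mL$ is a monad~\cite[Section~4.3]{ZM}. To exclude every monad structure we must work without knowing the unit, and with a multiplication that need not be related to those of $S$ and $T$. We are aware of two results of this kind. Dahlqvist and Neves~\cite{DN} proved that $\Pow\mD$ is not a monad, where $\mD$ is the distribution monad, and Klin and Salamanca~\cite{KS} proved the same of $\Pow^n$ for $n\geq 2$. Both build on Plotkin's argument. The generalizations of that argument in~\cite{ZM} need conditions on the variables that can occur in equal terms, and groups, rings and lattices violate these conditions.

In this paper we give a general answer for composites that involve non-determinism. Consider a composite of any number of set functors, each of them accessible or equal to $\Pow$, with at least one $\Pow$. Write it as $H\Pow F$, displaying the outermost $\Pow$. Our main theorem says that if this functor is a non-trivial monad, then:
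\begin{itemize}
\item there is no second copy of $\Pow$;
\item the outer functor $H$ is polynomial on non-empty sets;
\item the inner functor $F$ preserves weak pullbacks and has the identity as a summand.
\end{itemize}
The converse holds if $H$ is non-constant and has few constants, for example none, or countably many when it has infinitely many other summands. Every monad with a presentation by a set of operations is accessible. So one theorem covers lists, trees, multisets, distributions, state, groups, rings and lattices, on either side of $\Pow$ and in any combination.

\subsection{Contributions}
\begin{itemize}
\item In Section~\ref{sec:plotkin} we prove a Plotkin-style theorem with no variable conditions on the inner theory. By Theorem~\ref{thm:taylor}, a composite is not a monad if it has a choice monad, such as the finite powerset or $\mD$, on the outside and a Taylor term anywhere inside.
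\item In Section~\ref{sec:powerset} we prove the classification above, Theorem~\ref{thm:main}. It contains the results of~\cite{DN,KS} just mentioned. Its hardest part is Proposition~\ref{prop:outside}, on the outer functor.
\item In Section~\ref{sec:beck} we return to a conjecture of Beck, that the list monad composed with the Abelian group monad is not a monad. The absence of a distributive law was shown in~\cite{ZM}. Theorem~\ref{thm:malcev} excludes every monad structure.
\item In Section~\ref{sec:boom} we classify all composites of the tree, list, multiset and finite powerset monads, in Theorem~\ref{thm:boom}.
\end{itemize}

\begin{rem}
The monad structures in our positive results need not come from distributive laws, and we make no claim that they are useful in semantics. Their role is to show that the negative results cannot be improved.
\end{rem}

\section{Preliminaries}

\subsection{Functors and Monads}
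All functors are endofunctors of the category of sets, and we use the axiom of choice. For $u\in FX$ and $f:X\to Y$ we often write $f_*u$ for $Ff(u)$. An element $r\in F1$ gives elements $r(x)\in FX$, for $x\in X$. We call $r$ \define{faithful} if $r(0)\neq r(1)$ in $F2$. The map $x\mapsto r(x)$ is injective if $r$ is faithful, and constant otherwise. The elements that map to $r$ under $X\to 1$ form a subfunctor $F_r$, and $F$ is the sum of these \define{components}. A component is \define{constant} if its value on every non-empty set is a singleton.

A subset $\Sigma\subseteq X$ \define{carries} $u\in FX$ if $u$ is in the image of $F\Sigma\to FX$. Two maps that agree on a carrier of $u$ act in the same way on $u$. A functor is \define{$\kappa$-bounded}, for an infinite cardinal $\kappa$, if every element has a carrier of size at most $\kappa$. It is \define{accessible} if it is $\kappa$-bounded for some $\kappa$. Accessible functors are closed under composition. A functor is \define{polynomial} if it has the form $\sum_s(-)^{A_s}$, for a set-indexed family of arbitrary sets $A_s$.

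We describe a monad $N$ by its unit $\eta$ and its substitution $u[k]\in NY$, for $u\in NX$ and $k:X\to NY$. Thus $f_*u=u[\eta\circ f]$. We write $e\in N1$ for the unit at $1$, so that $\eta(x)=e(x)$. The elements of the component $N_e$ are called \define{idempotent}. If $e$ is not faithful then every set $NX$ has at most one element. We exclude this trivial case:
\begin{center}
\emph{``$N$ is a monad'' means that the functor $N$ has a monad structure with faithful $e$.}
\end{center}

\begin{exa}
We write $\Pow$ for the full powerset monad and $\Pow^+$ for its non-empty part. We write $\mP$, $\mD$, $\mL$, $\mM$ and $\mA$ for the monads of finite sets, finitely supported probability distributions, lists, finite multisets and Abelian groups. The tree monad $\mB$ is presented by a binary operation with a two-sided unit. The functors $\mL$ and $\mB$ are polynomial.
\end{exa}

\begin{defi}[Supports]
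A functor $G$ \define{has supports} if there is a natural transformation $\supp:G\Rightarrow\Pow$ such that $\supp(u)$ carries $u$, for every $u$.
\end{defi}

By naturality, $\supp(u)$ is then the least carrier of $u$. Polynomial functors have supports. So do $\Pow$, $\mP$, $\mD$ and $\mM$, and more generally all monads presented by equations with the same variables on both sides. Functors with supports are closed under composition, by taking the union of the supports of the elements of the support.

\subsection{Stacks and Idempotent Terms}
We call a composite of functors a \define{stack} and its factors \define{layers}. The leftmost layer is the outermost one.

A monad structure on a stack may have nothing to do with the monad structures of its layers. However, an equation between two renamings of a term is a statement about the functor alone, and such equations do pass from a layer to the stack. These are the height-one identities of universal algebra~\cite{BOP}.

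Let $N=F'SF''$, where $S$ is a monad, and let $s\in SX$ be idempotent. Define $\sigma_s:SF''1\to SF''X$ by $\sigma_s(c)=s[x\mapsto c(x)]$. For $m\in N1$ put
\[
s\cdot m=F'(\sigma_s)(m)\in NX.
\]

\begin{lem}\label{lem:spread}
In this situation:
\begin{enumerate}
\item $f_*(s\cdot m)=(f_*s)\cdot m$ and $\eta(x)\cdot m=m(x)$. In particular $s\cdot m\in N_mX$.
\item If $F'$ and $S$ have supports, then the support of $s\cdot m$ for the functor $F'S$ is contained in $\{r(x)\mid r\in\supp(m),\ x\in X\}\subseteq F''X$.
\end{enumerate}
\end{lem}
\begin{proof}
The monad laws give $SF''f\circ\sigma_s=\sigma_{f_*s}$ and $\sigma_{\eta(x)}(c)=c(x)$. Applying $F'$ gives (1). For (2), let $c$ be in the $F'$-support of $m$. The displayed set carries every $c(x)$, and so it carries the substitution instance $\sigma_s(c)$.
\end{proof}

\begin{defi}[Taylor Term~\cite{Taylor}]
A \define{Taylor term} of a monad $S$ is an idempotent $\tau\in Sn$, with $n\geq2$ finite, such that for every $i\in n$ there are $f,g:n\to2$ with $f(i)\neq g(i)$ and $f_*\tau=g_*\tau$.
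\end{defi}

\begin{exa}
An idempotent commutative binary term is a Taylor term. So is a \define{Mal'cev term}, that is, a term with $\tau(x,x,y)=y=\tau(y,x,x)$. Hence $\Pow$, $\mP$, $\mD$ and the monads of groups, modules, rings, lattices and Boolean algebras have Taylor terms. So does every continuation monad.
\end{exa}

\section{A Plotkin Theorem for Arbitrary Inner Functors}\label{sec:plotkin}

Plotkin's argument identifies variables in two different ways, and deduces that certain inner terms contain only one variable. This deduction fails when variables can cancel. We use many more identifications, and deduce that these terms \emph{behave} like a single variable.

\subsection{Dictators}
Let $B$ be a non-empty set and let $|Y|>2|B|$. Either set may be infinite. The subsets $\{b\}\times Y$ of $B\times Y$ are called \define{blocks}. The group $\Sym(Y)^B$ permutes each block separately. A \define{twisted projection} is a map $\psi:B\times Y\to Y$ that is bijective on each block. The next lemma is a variant of Greenwell and Lov\'asz's theorem on colourings of powers of complete graphs~\cite{GL}.

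\begin{lem}\label{lem:dictator}
Let $F$ be any functor, $r\in F1$ faithful, and $t\in F(B\times Y)$. Suppose that $\psi_*t\in\{r(y)\mid y\in Y\}$ for every twisted projection $\psi$. Then there is a unique $z\in B\times Y$ such that $\psi_*t=r(\psi z)$ for every twisted projection $\psi$.
\end{lem}
\begin{proof}
A \emph{transversal} is a subset of $B\times Y$ with exactly one point in each block, and a \emph{partial transversal} has at most one. Any family of at most $2|B|+1$ pairwise disjoint partial transversals can be placed in distinct fibres of a twisted projection. To do so, label them by distinct elements of $Y$ and extend the labelling to a bijection on each block. This is possible because either $Y$ is finite or fewer than $|Y|$ points have been labelled. In particular twisted projections separate points, which gives uniqueness.

Call a transversal $k$ \emph{good} if its indicator function $B\times Y\to2$ sends $t$ to $r(1)$. If $\psi_*t=r(y)$, then $\psi^{-1}(y)$ is good and no other fibre of $\psi$ is. So each twisted projection has exactly one good fibre. It follows that any two good transversals meet.

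Take a good transversal $k_0$, and a twisted projection that separates its points. The good fibre $k_1$ of this projection meets $k_0$ in exactly one point $z$. Let $k$ be any transversal through $z$. Place $k$ and the individual points of $(k_0\cup k_1)\setminus k$ in distinct fibres of a twisted projection. A fibre other than $k$ contains at most one point of $k_0\cup k_1$, and this point is not $z$. So it misses $k_0$ or $k_1$, and is not good. Hence $k$ is good. Therefore the good fibre of every twisted projection is the one through $z$.
\end{proof}

We call $z$ the \define{dictator} of $t$. Suppose that $h:B\times Y\to B'\times Y$ maps each block bijectively onto a block, and that $|Y|>2|B'|$. If $\psi$ is a twisted projection then so is $\psi h$. Hence $h_*t$ has dictator $h(z)$.

\subsection{Taylor Terms Inside a Choice}

\begin{defi}[Choice Monad]
A \define{choice monad} is a monad $C$ with supports such that, for arbitrarily large finite sets $Y$, some idempotent $p_Y\in CY$ is fixed by all permutations of $Y$.
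\end{defi}

The monads $\Pow$, $\mP$ and $\mD$ are choice monads, with $p_Y$ the whole set or the uniform distribution. So are the monads of non-empty sets, subdistributions and finite valuations.

\begin{thm}[No-Go Theorem: Taylor Terms]\label{thm:taylor}
Let $H$ be a functor with supports, $C$ a choice monad and $S$ a monad with a Taylor term. For all functors $F'$ and $F''$, the stack $HCF'SF''$ is not a monad.
\end{thm}
\begin{proof}
Put $G=HC$ and $F=F'SF''$, and suppose that $N=GF$ is a monad. All supports below are taken for $G$, so that an element of $NX$ has its support in $FX$. Let $R=\supp(e)\subseteq F1$. Since $e$ is faithful, some $r_0\in R$ is faithful.

\emph{Step 1: reading off variables.} Let $Y$ be a finite set for which $p_Y$ exists, and put $p=p_Y\cdot e\in NY$. By Lemma~\ref{lem:spread}, $p$ is idempotent and fixed by $\Sym(Y)$, and
\begin{equation}\label{eq:suppp}
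\supp(p)\subseteq\{r(y)\mid r\in R,\ y\in Y\}.
\end{equation}
For $|Y|>2|B|$ and an idempotent $u\in NB$, substitute a separate copy of $p$ for each variable:
\[
u^Y=u[\,b\mapsto(b,-)_*p\,]\in N(B\times Y).
\]
This element is fixed by $\Sym(Y)^B$. The projection $q:B\times Y\to B$ sends it to $u$, because $p$ is idempotent. Every twisted projection sends it to $p$, because $u$ is idempotent and $p$ is symmetric.

The support of $u^Y$ maps onto $R$, so it meets the component $F_r$ for each $r\in R$. If $r$ is faithful, then by~\eqref{eq:suppp} and Lemma~\ref{lem:dictator} every $t\in\supp(u^Y)$ that lies in $F_r$ has a dictator. Let $\delta^Y_r(u)\subseteq B$ be the non-empty set of blocks in which these dictators lie. For $f:B\to B'$ with $|Y|>2|B'|$ we have $(f_*u)^Y=(f\times Y)_*u^Y$, and so
\begin{equation}\label{eq:delta}
\delta^Y_r(f_*u)=f[\delta^Y_r(u)].
\end{equation}
Taking $B=1$ shows that $\delta^Y_r(\eta(b))=\{b\}$.

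\emph{Step 2: using the Taylor term.} Let $\tau\in Sn$ be a Taylor term, and put $u=\tau\cdot e$. By definition $u$ is the image of $e$ under $G(r\mapsto\tau\cdot r)$, so $\supp(u)=\{\tau\cdot r\mid r\in R\}$. Choose $Y$ and $Y'$ as in Step 1, with $|Y|>2n$ and $|Y'|>2n|Y|$. By Lemma~\ref{lem:spread}, $u$ satisfies the Taylor identities of $\tau$. By~\eqref{eq:delta}, no $\delta^Y_r(u)$ is a singleton $\{i\}$, as the identity for $i$ would give $f(i)=g(i)$.

Fix $i\in\delta^{Y'}_{r_0}(u)$ and $y_0\in Y$. For each $r\in R$ choose $t_r\in\supp(u^Y)$ in the component $F_r$. When $r$ is faithful, choose it with dictator $(i_r,y_0)$ for some $i_r\neq i$. We can do this because $\delta_r^Y(u)\neq\{i\}$ and $u^Y$ is fixed by $\Sym(Y)^n$. Regard $e$ as an element of $GR$, and put
\[
v=G(r\mapsto t_r)(e)\in N(n\times Y).
\]

\emph{Step 3: the contradiction.} The element $q_*t_r$ lies in $\supp(u)$ and in $F_r$, so it equals $\tau\cdot r$. Hence $q_*v=u$, and $v$ is idempotent. By~\eqref{eq:delta}, $\delta^{Y'}_{r_0}(v)$ contains a point $(i,y)$. Choose a twisted projection $\psi:n\times Y\to Y$ that is the identity on every block other than $i$, with $\psi(i,y)\neq y_0$. Then $\psi_*t_r=r(y_0)$ for all $r\in R$. For faithful $r$ this holds by the choice of dictator, and for the other $r$ it holds by~\eqref{eq:suppp}. So $\psi_*v=\eta(y_0)$, and~\eqref{eq:delta} gives $\psi(i,y)=y_0$, a contradiction.
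\end{proof}

\begin{exa}
None of $\mP\mP$, $\mP\mD$, $\mD\mP$ and $\mD\mD$ is a monad. Neither is $\mP S$ or $\mD S$ when $S$ is the monad of groups, Abelian groups, rings or lattices, or a continuation monad. Inserting further layers anywhere inside the choice does not help.
\end{exa}

\begin{nonexample}[Boolean Rings]\label{non:boolean}
Let $V$ be the monad of vector spaces over the two-element field. It has symmetric idempotent terms of every odd arity, but it does not have supports. The composite $V\mP$ is the free Boolean ring monad. So the assumption of supports on the outside cannot be dropped.
\end{nonexample}

\section{Stacks Containing the Powerset Functor}\label{sec:powerset}

We now come to the main theorem. Call a polynomial functor $\sum_s(-)^{A_s}$ \define{non-constant} if some $A_s$ is non-empty. Say that it has \define{few constants} if either no $A_s$ is empty, or the set $\{s\mid A_s\neq\emptyset\}$ is infinite and at least as large as $\{s\mid A_s=\emptyset\}$.

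\begin{thm}[Classification]\label{thm:main}
Let $N$ be a stack in which every layer is accessible or equal to $\Pow$, and some layer is $\Pow$. Write $N=H\Pow F$, where the displayed $\Pow$ is the outermost one. If $N$ is a monad, then:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{c:one} no other layer is $\Pow$;
\item\label{c:outer} on non-empty sets, $H$ is isomorphic to a non-constant polynomial functor;
\item\label{c:inner} $F$ preserves weak pullbacks, and $F\cong\Id+F'$ for some functor $F'$.
\end{enumerate}
Conversely, if these conditions hold and the polynomial functor in~\ref{c:outer} has few constants, then $N$ is a monad.
\end{thm}

The stack only evaluates $H$ on non-empty sets, so the value $H\emptyset$ is irrelevant. We treat the outer functor, the inner functor and the converse in turn.

Suppose that $N=H\Pow F$ is a monad. The idempotent elements of $\Pow X$ are the non-empty subsets. So Lemma~\ref{lem:spread} gives a natural transformation
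\begin{equation}\label{eq:j}
j:\Pow^+\Rightarrow N,\qquad j(U)=U\cdot e,\qquad\text{with}\quad j\{x\}=\eta(x).
\end{equation}
We do not know that substituting into $j$ computes unions. We will use only that $j$ is natural, so that it provides symmetric idempotent terms of every arity.

\subsection{Outside the Powerset}
An element of an accessible functor has a small carrier. If the element is fixed by a large symmetric group, we expect it to be carried by fixed points. This needs proof, as least carriers may not exist. The diagonal argument below is adapted from Macpherson and Neumann~\cite{MN}.

\begin{lem}\label{lem:fixed}
Let $H$ be $\kappa$-bounded and $|Y|\geq2^\kappa$. Let $\Gamma=\Sym(Y)^B$ act on a set $\Omega$, with at least one fixed point. If $w\in H\Omega$ is fixed by $\Gamma$, then $w$ is carried by the set of fixed points of $\Gamma$.
\end{lem}
\begin{proof}
Take a fixed point $\omega$, and consider only carriers of $w$ that contain $\omega$. For such a carrier $\Sigma$, the map that is the identity on $\Sigma$ and sends everything else to $\omega$ fixes $w$. Composing two such maps shows that the intersection of two carriers is a carrier. Also $\gamma\Sigma$ is a carrier for every $\gamma\in\Gamma$. Call a subgroup of $\Gamma$ \emph{tame} if it fixes some carrier pointwise. Then conjugates of tame subgroups are tame, and finitely many tame subgroups generate a tame subgroup. We must show that $\Gamma$ is tame.

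Fix a carrier $\Sigma$ of size at most $\kappa$. For $\gamma\in\Gamma$, let $\gamma^\circ$ be its restriction to the carrier $\Sigma\cap\gamma^{-1}\Sigma$. This is a partial map from $\Sigma$ to itself, and there are at most $2^\kappa$ such maps. So we can partition $Y$ into sets $Y_\xi$ of size $|Y|$, one for each partial map $\xi$. Let $\Gamma'=\prod_\xi\Sym(Y_\xi)^B\leq\Gamma$.

There is a $\xi$ such that every element of $\Sym(Y_\xi)^B$ is the $\xi$-coordinate of some $\gamma\in\Gamma'$ with $\gamma^\circ=\xi$. Otherwise we could choose a counterexample $\gamma_\xi$ for each $\xi$, and $\gamma=(\gamma_\xi)_\xi$ would give a contradiction at $\xi=\gamma^\circ$. For this $\xi$, if $\gamma_1^\circ=\gamma_2^\circ=\xi$ then $\gamma_1^{-1}\gamma_2$ fixes the domain of $\xi$ pointwise. So some tame subgroup $\Delta\leq\Gamma'$ projects onto $\Sym(Y_\xi)^B$.

Identify $Y_\xi$ with $Y'\times\mathbb Z$. Let $\alpha\in\Gamma$ act in every block by $(y,n)\mapsto(y,n+1)$ on $Y_\xi$, and trivially off $Y_\xi$. Given $\sigma\in\Sym(Y')^B$, choose $\gamma\in\Delta$ that acts as $\sigma$ on $Y'\times\{n\}$ for $n\geq0$, and trivially there for $n<0$. Then $\gamma(\alpha\gamma\alpha^{-1})^{-1}$ acts as $\sigma$ on $Y'\times\{0\}$ and trivially everywhere else. It lies in the tame group generated by $\Delta$ and $\alpha\Delta\alpha^{-1}$. So $\Sym(Y'\times\{0\})^B$ is tame. By conjugation, $\Sym(U)^B$ is tame whenever $|U|=|Y\setminus U|=|Y|$.

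Finally, partition $Y$ into three sets $Y_1,Y_2,Y_3$ of size $|Y|$. Every permutation is a product of two involutions. Sorting the transpositions of an involution writes it as a product of three permutations, of $Y_1\cup Y_2$, $Y_1\cup Y_3$ and $Y_2\cup Y_3$ respectively. Doing this in each block shows that three tame subgroups generate $\Gamma$.
\end{proof}

Next we use dictators to remove $F$ from the picture, and obtain an operation that takes unions inside $H$.

\begin{lem}\label{lem:union}
Let $H$ be accessible and $F$ arbitrary, and suppose that $H\Pow F$ is a monad. For every sufficiently large cardinal $\theta$ there are maps
\[
J:\Pow^+HB\to H\Pow B,
\]
natural in non-empty sets $B$ of size at most $\theta$, with the following property. If $A$ and $I$ are non-empty and of size at most $\theta$, $h\in HA$, and $f_i:A\to B$ for $i\in I$, then
\begin{equation}\label{eq:union}
J\{Hf_i(h)\mid i\in I\}=H\big(a\mapsto\{f_i(a)\mid i\in I\}\big)(h).
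\end{equation}
\end{lem}
\begin{proof}
Let $H$ be $\kappa$-bounded, $\theta\geq2^\kappa$ and $|Y|>\theta$. Write $N=H\Pow F$. Since $e$ is faithful, some $r\in F1$ is faithful. Composing $j$ with the multiplication of $N$ gives a natural transformation $\tilde J:\Pow^+N\Rightarrow N$ with $\tilde J\{u\}=u$.

\emph{Step 1: defining $J$.} Let $\Omega_B=\Pow F(B\times Y)$, so that $H\Omega_B=N(B\times Y)$. The group $\Gamma=\Sym(Y)^B$ acts on $\Omega_B$ and fixes the empty set. Define maps
\[
B\xrightarrow{\ \iota\ }\Omega_B\xrightarrow{\ \rho\ }\Pow B
\]
as follows. Put $\iota(b)=\{r(b,y)\mid y\in Y\}$. Call $W\in\Omega_B$ \emph{readable} if it is $\Gamma$-invariant and the projection $B\times Y\to Y$ sends each of its elements to some $r(y)$. Every twisted projection is this projection precomposed with an element of $\Gamma$. So each element of a readable $W$ has a dictator, and we let $\rho(W)$ be the set of blocks in which these dictators lie. For all other $W$ put $\rho(W)=\emptyset$. Note that $\rho\iota(b)=\{b\}$.

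The map $\iota$ is natural in $B$. The map $\rho$ is natural on invariant sets. Indeed, for $f:B\to B'$, the image of an invariant $W$ under $f\times Y$ is invariant, it is readable exactly when $W$ is, and dictators are sent to dictators.

For non-empty $\mathcal U\subseteq HB$, put
\[
w(\mathcal U)=\tilde J\{H\iota(h)\mid h\in\mathcal U\}\in H\Omega_B,\qquad J(\mathcal U)=H\rho\,(w(\mathcal U)).
\]
Each $\iota(b)$ is invariant, so $\Gamma$ fixes $w(\mathcal U)$. By Lemma~\ref{lem:fixed}, $w(\mathcal U)$ is carried by the invariant sets. Hence $J$ is natural. Moreover
\begin{equation}\label{eq:single}
J\{h\}=H(b\mapsto\{b\})(h).
\end{equation}

\emph{Step 2: computing $J$.} Let $|Z|=\theta$, and put
\[
v=J\{H(-,z)(h)\mid z\in Z\}\in H\Pow(A\times Z).
\]
By naturality, $v$ is fixed by $\Sym(Z)$. The invariant subsets of $A\times Z$ are the sets $A'\times Z$ with $A'\subseteq A$. So Lemma~\ref{lem:fixed}, with one block, gives $v=H(-\times Z)(v')$ for some $v'\in H\Pow A$. The projection $A\times Z\to A$ sends $v$ to $v'$, and by naturality it also sends $v$ to $J\{h\}$. By~\eqref{eq:single} we conclude that
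\[
v=H(a\mapsto\{a\}\times Z)(h).
\]
Choose a surjection $c:Z\to I$. Naturality along $(a,z)\mapsto f_{c(z)}(a)$ now gives~\eqref{eq:union}.
\end{proof}

\begin{prop}[The Outer Functor]\label{prop:outside}
Let $H$ be accessible and $F$ arbitrary. If $H\Pow F$ is a monad, then $H$ is isomorphic to a polynomial functor on non-empty sets.
\end{prop}
\begin{proof}
We show that each component $H_m$ is representable on non-empty sets. At each use of Lemma~\ref{lem:union} we take $\theta$ larger than all the sets involved.

\emph{Step 1: one element generates $H_m$.} Let $H$ be $\kappa$-bounded, $|K|=\kappa$ and $I=H_mK$. Put $A=\Pow(K\times I)$ and
\[
w=J\{H(-,i)(i)\mid i\in I\}\in HA.
\]
Fix $i\in I$. Let $c:K\times I\to K+\{*\}$ send $(k,i)$ to $k$, and send $(k,i')$ to $*$ for $i'\neq i$. Let $f_{i'}=c(-,i')$. For $i'\neq i$ this map is constant, so $Hf_{i'}(i')=m(*)=Hf_{i'}(i)$. By naturality and~\eqref{eq:union},
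\[
H\Pow c\,(w)=J\{Hf_{i'}(i)\mid i'\in I\}=H\phi(i),\qquad\text{where }\phi(k)=\{f_{i'}(k)\mid i'\in I\}.
\]
The map $\phi$ is injective, so it has a left inverse. Hence $i=Hf(w)$ for some $f:A\to K$, and in particular $w\in H_mA$. For non-empty $X$, every element of $H_mX$ is an image of an element of $H_mK$. So every such element is an image of $w$.

\emph{Step 2: removing the redundant part of $A$.} Let $(f_l,g_l)_{l\in\Lambda}$ list all pairs of maps $A\to A+A$ with $Hf_l(w)=Hg_l(w)$. Put
\[
E=\{a\in A\mid f_l(a)=g_l(a)\text{ for all }l\},\qquad B=A+(A+A)\times\Lambda,
\]
and define $\phi,\phi':A\to\Pow B$ by
\[
\phi(a)=\{a\}\cup\{(f_l(a),l)\mid l\in\Lambda\},\qquad\phi'(a)=\{a\}\cup\{(g_l(a),l)\mid l\in\Lambda\}.
\]
By~\eqref{eq:union}, $H\phi(w)$ and $H\phi'(w)$ are the values of $J$ on one and the same subset of $HB$. So they are equal.

Take any $a_0\in A$. Let $\chi:\Pow B\to A$ send $\phi(a)$ to $a$, and everything else to $a_0$. Then $\chi\phi$ is the identity, and therefore $w=H(\chi\phi')(w)$. The map $\chi\phi'$ is the identity on $E$ and sends the rest of $A$ to $a_0$.

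If $E$ is empty, then $w=m(a_0)$ for every $a_0\in A$. As $A$ has at least two elements, $m$ is not faithful, and Step 1 shows that $H_m$ is constant. It is then represented by $\emptyset$.

Otherwise take $a_0\in E$. Then $w$ is the image of some $w_0\in H_mE$. The natural map $X^E\to H_mX$ given by $f\mapsto Hf(w_0)$ is surjective by Step 1. Suppose that $Hf(w_0)=Hg(w_0)$. Extend $f$ and $g$ to $A$, and compose them with a map $X\to A+A$ that is injective on the union of their images. The result is one of the pairs $(f_l,g_l)$, so $f=g$ on $E$. Hence $H_m\cong(-)^E$ on non-empty sets.
\end{proof}

\subsection{Inside the Powerset}
Goncharov et al.~\cite{GHNSW} analyse distributive laws over $\Pow$ by making so many copies of each variable that no element of $F$ can use them all. We borrow this device. It turns out to work for an arbitrary monad structure.

\begin{prop}[The Inner Functor]\label{prop:inside}
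Let $H$ be polynomial and $F$ accessible. If $H\Pow F$ is a monad, then $F$ preserves weak pullbacks and has $\Id$ as a component.
\end{prop}
\begin{proof}
Let $H=\sum_s(-)^{A_s}$, and let $F$ be $\kappa$-bounded. An element of $NX=H\Pow FX$ is a pair $(s,U)$ with $U\subseteq A_s\times FX$. We order pairs with the same $s$ by inclusion. If $e=(s_0,E)$, then the map~\eqref{eq:j} is given by
\[
j(X')=(s_0,\{(a,r(x))\mid(a,r)\in E,\ x\in X'\}).
\]
For a surjection $\pi:X'\to X$ and $u\in NX$, put $\pi^*u=u[x\mapsto j(\pi^{-1}(x))]\in NX'$. Consider another surjection $\pi':Y'\to Y$, and maps $f:Y\to X$ and $f':Y'\to X'$ such that $f'$ sends each fibre $\pi'^{-1}(y)$ onto $\pi^{-1}(f(y))$. Naturality of $j$ gives
\begin{equation}\label{eq:bc}
f'_*\pi'^*u=\pi^*f_*u\qquad\text{for all }u\in NY.
\end{equation}
This applies to every pullback of $\pi$. As another special case we get $\pi_*\pi^*u=u$.

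\emph{Step 1: $\sigma_*u\leq\pi^*u$ for every section $\sigma$ of $\pi$.} Let $u=(s,U)$ and $(a,t)\in U$. Take $Z$ with $|Z|>\kappa$ and $|Z|\geq|X'|$, and let $q:X\times Z\to X$ be the projection. Since $q_*q^*u=u$, the element $q^*u$ contains some $(a,t_1)$ with $q_*t_1=t$. Take a carrier of $t_1$ of size at most $\kappa$. There is a map $g:X\times Z\to X'$ that agrees with $\sigma q$ on this carrier and sends each $\{x\}\times Z$ onto $\pi^{-1}(x)$. By~\eqref{eq:bc}, $\pi^*u=g_*q^*u$, and this contains $(a,g_*t_1)=(a,\sigma_*t)$.

\emph{Step 2: $\pi^*$ takes preimages.} Let $\pi_1,\pi_2$ be the kernel pair of $\pi$, and let $\Delta$ be the diagonal, which is a section of $\pi_1$. For $u'\in NX'$, equation~\eqref{eq:bc} and Step 1 give
\[
\pi^*\pi_*u'=(\pi_2)_*\pi_1^*u'\geq(\pi_2)_*\Delta_*u'=u'.
\]
So $\pi^*u$ is the largest element that $\pi$ sends to $u$. Since $F\pi$ is surjective, this means that
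\begin{equation}\label{eq:preimage}
\pi^*(s,U)=(s,\{(a,t')\mid(a,\pi_*t')\in U\}).
\end{equation}

\emph{Step 3: the identity component.} For non-empty $X$ and $\pi:X\to1$ we have $\pi^*e=j(X)$. By~\eqref{eq:preimage}, $F_rX=\{r(x)\mid x\in X\}$ whenever $(a,r)\in E$. One such $r$ is faithful, because $e$ is. For this $r$ we also have $F_r\emptyset=\emptyset$, and so $F_r\cong\Id$.

\emph{Step 4: weak pullbacks.} Fix $s$ and $a\in A_s$, and write $\langle t\rangle=(s,\{(a,t)\})$. First consider a pullback of a surjection $\pi$ along any map $f$, with the notation of~\eqref{eq:bc}. Suppose that $f_*t=\pi_*t'$. By~\eqref{eq:preimage}, the element $\pi^*f_*\langle t\rangle=f'_*\pi'^*\langle t\rangle$ contains $(a,t')$. So there is $t''\in FY'$ with $f'_*t''=t'$ and $\pi'_*t''=t$, as required.

Next consider subsets $X_1,X_2\subseteq X$, with intersection $X_0$. Suppose that $t_1\in FX_1$ and $t_2\in FX_2$ have the same image $t\in FX$. For $i=0,1,2$, let $k_i:X\to NX_i$ be $\eta$ on $X_i$, and elsewhere the constant $(s,\emptyset)$, which comes from $N\emptyset$. Put $u_0=\langle t\rangle[k_0]$. On $X_2$, the map $k_1$ is $k_0$ followed by $NX_0\to NX_1$. Since $X_2$ carries $\langle t\rangle$, the image of $u_0$ in $NX_1$ is $\langle t\rangle[k_1]=\langle t_1\rangle$. Likewise its image in $NX_2$ is $\langle t_2\rangle$. So $u_0$ contains a pair $(a,t_0)$, and $t_0\in FX_0$ maps to both $t_1$ and $t_2$.

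Factoring both maps of a cospan as a surjection followed by an inclusion divides its pullback into four squares of these two kinds. Weak pullbacks are closed under pasting. So $F$ sends pullbacks to weak pullbacks, and hence preserves weak pullbacks.
\end{proof}

\subsection{Building Monad Structures}
For the converse we use a semidirect product. One factor holds the results of a computation, and the other holds a log.

\begin{lem}\label{lem:log}
Let $G$ be a functor from sets and relations to complete lattices and join-preserving maps. Then $X\mapsto\Pow X\times GX$ is a monad. The same holds for $\mP X\times GX$, with finitely branching relations and with finite joins, including the empty join.
\end{lem}
\begin{proof}
Put $\eta(x)=(\{x\},\bot)$. A map $k:X\to\Pow Y\times GY$ consists of a relation $R$ from $X$ to $Y$ and a map $\phi:X\to GY$. Define
\[
(U,g)[k]=\Big(R[U],\ GR(g)\vee\bigvee_{x\in U}\phi(x)\Big).
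\]
The unit laws are immediate, and substituting $\eta\circ f$ gives the required action of a function $f$. If $k'=(R',\phi')$, then both sides of the associativity law have first component $R'[R[U]]$ and second component
\[
GR'(GR(g))\vee\bigvee_{x\in U}GR'(\phi(x))\vee\bigvee_{y\in R[U]}\phi'(y).
\]
In the finite case all these sets and joins are finite.
\end{proof}

The \define{Barr lifting} of a relation $R\subseteq X\times Y$ is the image of $FR$ in $FX\times FY$. If $F$ preserves weak pullbacks, this defines a functor on sets and relations that extends $F$~\cite{Barr}.

\begin{prop}\label{prop:build}
Let $H$ be a non-constant polynomial functor with few constants, and let $F=\Id+F'$ preserve weak pullbacks. Then $H\Pow F$ is a monad. If the Barr lifting of $F$ preserves finitely branching relations, then $H\mP F$ is also a monad.
\end{prop}
\begin{proof}
Suppose first that $H=\sum_s(-)^{A_s}$ with each $A_s=1+A'_s$ non-empty. Then
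\[
H\Pow FX\cong\Pow X\times GX,\qquad\text{where }GX=\Pow F'X\times\sum_s(\Pow FX)^{A'_s}.
\]
Both $F$ and its summand $F'$ preserve weak pullbacks. Relations therefore act functorially on $\Pow F'X$ and on each $(\Pow FX)^{A'_s}$, by direct image along the Barr lifting, and they preserve joins.

Well-order the indices $s$ so that there is a last one, and order the sum lexicographically. It is a complete lattice: the join of elements $(s_i,U_i)$ is $(s,\bigvee\{U_i\mid s_i=s\})$, where $s=\sup_is_i$. Relations do not change the index, so they preserve these joins. Lemma~\ref{lem:log} now applies to $G$.

In the remaining case $H=H'+E$, where $H'$ is as above, has infinitely many summands, and has at least $|E|$ of them. Each summand of $H'$ contributes a component to $H'\Pow F$ whose only element is the tuple of empty sets. Adding $|E|$ more singleton components does not change the functor up to isomorphism, so $H\Pow F\cong H'\Pow F$.

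The proof for $\mP$ is the same, using finite joins.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $N$ is a monad. The functor $H$ is accessible, so by Proposition~\ref{prop:outside} we may replace it by a polynomial functor. This functor is non-constant, as $e$ is faithful. That proves~\ref{c:outer}. Now $H$ has supports, and $\Pow$ is a choice monad with a Taylor term, so Theorem~\ref{thm:taylor} gives~\ref{c:one}. Hence $F$ is accessible, and Proposition~\ref{prop:inside} gives~\ref{c:inner}. The converse is Proposition~\ref{prop:build}.
\end{proof}

\begin{cor}
If an accessible monad $T$ has a distributive law $\Pow T\Rightarrow T\Pow$, then $T$ is polynomial on non-empty sets.
\end{cor}

\begin{exa}[Standard Effects]
Table~\ref{tab:effects} lists some consequences. The multiset functor is not polynomial, since the multiset $0+1\in\mM2$ is fixed by swapping $0$ and $1$ and lies in a non-constant component. The components of the reader and state monads all have the form $(-)^{A}$, where $A$ is the set of states. If $S$ has a Taylor term, then by Lemma~\ref{lem:spread} each of its components has an element satisfying the Taylor identities. No functor $(-)^A$ with $A\neq\emptyset$ has such an element, so $S$ fails both~\ref{c:outer} and~\ref{c:inner}.
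\end{exa}

\begin{table}[h]
\centering
\caption{Which composites with the powerset are monads.}\label{tab:effects}
\begin{tabular}{lcc}
\toprule
$S$ & $\Pow S$ & $S\Pow$\\\midrule
list, tree & \yes & \yes\\
multiset & \yes & \no\\
reader, state (at least two states) & \no & \yes\\
finite powerset, distribution & \no & \no\\
groups, Abelian groups, rings, lattices & \no & \no\\\bottomrule
\end{tabular}
\end{table}

\begin{exa}[Why Constants Matter]\label{ex:constants}
Some restriction on constants is needed for the converse. The functor $\Pow X+2$ satisfies \ref{c:one}--\ref{c:inner}, but is not a monad. Its components are $\Pow^+$ and three constants. The unit must lie in $\Pow^+$, so $x\vee y=\{x,y\}$ is an idempotent commutative term. For a constant $c$, the unary term $x\vee c$ is either $x$ or a constant. In the second case, substituting $c$ for $x$ shows that this constant is $c$. Two of the three constants, say $c$ and $c'$, fall under the same case. Then $c\vee c'=c'\vee c$ gives $c=c'$, a contradiction. This is close in spirit to the ``too many constants'' theorem of~\cite{ZM}.
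\end{exa}

\begin{rem}
The theorem depends on having the full powerset. By Non-Example~\ref{non:boolean}, $V\mP$ is a monad, whereas $V\Pow$ is not.
\end{rem}

\section{A Conjecture of Beck}\label{sec:beck}

The ring monad is the composite $\mA\mL$. Beck considered the opposite composite $\mL\mA$, and wrote that it ``has little chance of being a triple''~\cite{Beck}. Zwart and Marsden~\cite[Section~5]{ZM} proved that there is no distributive law $\mA\mL\Rightarrow\mL\mA$. Lemma~\ref{lem:spread} gives a short proof that there is no monad structure of any kind.

\begin{thm}[No-Go Theorem: Mal'cev Terms]\label{thm:malcev}
Let $N$ be a stack in which some layer is a monad with a Mal'cev term. If $N$ has a constant component, then $N$ is not a monad.
\end{thm}
\begin{proof}
Suppose that $N$ is a monad, and let $\tau$ be the Mal'cev term of the layer. By Lemma~\ref{lem:spread}, $m=\tau\cdot e$ is a Mal'cev term of $N$. Let $c$ be the only element of the constant component over $\{x,y\}$, and put $w=m(x,y,c)$. Identifying $x$ with $y$ sends $w$ and $c$ to the same element. So $w$ lies in the component of $c$, and $w=c$.

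Now substitute $c$ for $y$. This leaves $c$ unchanged, because $\{x\}$ carries $c$. It turns $w$ into $m(x,c,c)=\eta(x)$. Hence $\eta(x)=c$. By symmetry $\eta(y)=c$, so $e$ is not faithful.
\end{proof}

\begin{cor}\label{cor:beck}
The functor $\mL\mA$ is not a monad. More generally, a stack of monads is not a monad if its outermost layer is $\mB$, $\mL$, $\mM$, $\mP$ or an exception monad with at least one exception, and some layer is the monad of groups, Abelian groups or rings.
\end{cor}
\begin{proof}
The empty tree, list, multiset or set, or the exception, forms a constant component.
\end{proof}

\section{The Boom Hierarchy: Stacks of Any Length}\label{sec:boom}

The Boom hierarchy consists of $\mB$, $\mL$, $\mM$ and $\mP$. Of its sixteen composites of length two, exactly six come from distributive laws~\cite{MM},~\cite[Section~6.1]{ZM}. We find that fourteen are monads, the exceptions being $\mM\mP$ and $\mP\mP$. The same pattern governs stacks of every length.

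\begin{thm}\label{thm:boom}
A non-empty stack $N$ with layers among $\mB$, $\mL$, $\mM$ and $\mP$ is a monad if and only if every layer to the left of a $\mP$ is $\mB$ or $\mL$.
\end{thm}
\begin{proof}
All four functors have supports and have $\Id$ as a component, and so does every stack of them.

Suppose that the condition fails. Consider the outermost layer other than $\mB$ and $\mL$. There is a $\mP$ to the right of it. If this layer is itself $\mP$, then Theorem~\ref{thm:taylor} applies. Otherwise $N=H\mM G$, and $\mM G$ is a summand of $N$, since $\Id$ is a summand of $H$. Suppose that $N$ is a monad. By Lemma~\ref{lem:spread}, the layer $\mP$ gives $N$ an idempotent commutative binary term $v$. Take a faithful $r\in G1$, write multisets as sums, and put
\[
w=v\big(r(a)+r(b),\ r(c)+r(d)\big)\in N\{a,b,c,d\}.
\]
We follow Plotkin's argument. Renaming $c,d$ to $a,b$ sends $w$ to $r(a)+r(b)$. So $w=g_1+g_2$ lies in $\mM G$, and each $\supp(g_i)$ is a non-empty subset of $\{a,c\}$ or of $\{b,d\}$. Renaming $c,d$ to $b,a$ shows that it is also a subset of $\{a,d\}$ or of $\{b,c\}$. So $w$ has one or two variables in its support. But $w$ is fixed by the permutations $(a\,b)$ and $(a\,c)(b\,d)$, which generate a transitive group on the four variables. This is a contradiction.

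Now suppose that the condition holds and that some layer is $\mP$. Then $N=H\mP F$, where $H$ is a stack of $\mB$ and $\mL$, and $F$ is a stack of $\mB$, $\mL$ and $\mM$. Either of these may be empty. The functor $H$ is polynomial with countably many summands. It is either $\Id$ or has infinitely many non-constant summands, so it has few constants. The functor $F$ preserves weak pullbacks, as each of its layers does. Its Barr lifting replaces each of the finitely many leaves of an element by a related one, so it preserves finitely branching relations. Proposition~\ref{prop:build} shows that $N$ is a monad.

Finally, suppose that no layer is $\mP$. Write $N=\Id+N'$, with $\eta$ the first injection, and let $\bot$ be the empty structure of the outermost layer. Put $\eta(x)[k]=k(x)$. For $u\in N'X$ put
\[
u[k]=\begin{cases}f_*u&\text{if $k=\eta\circ f$ on $\supp(u)$},\\ \bot&\text{otherwise.}\end{cases}
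\]
The unit laws are clear, and substitution maps $N'$ into $N'$. We check associativity for $u\in N'X$ and substitutions $k$ and $k'$. If $k=\eta\circ f$ on $\supp(u)$, then both sides equal $u[k'\circ f]$, since $\supp(f_*u)=f[\supp(u)]$. Otherwise some $x\in\supp(u)$ has $k(x)$ in $N'$, and hence $k(x)[k']$ in $N'$. Then both sides equal $\bot$.
\end{proof}

\begin{rem}
The negative half of the proof still works if $\mD$ is allowed as a layer. It shows that a stack is not a monad if one of $\mM,\mP,\mD$ stands to the left of one of $\mP,\mD$. By Corollary~\ref{cor:beck}, inserting $\mA$ into a stack from the Boom hierarchy, anywhere but in the outermost position, never gives a monad.
\end{rem}

\section{Conclusion}

We have shown that the existence of a monad structure on a composite can be decided for large classes of functors without reference to distributive laws. For stacks containing the powerset, the answer is given by separate conditions on the outer and inner functors. The negative results all start from one observation: identities between renamings of an idempotent term pass from a layer to the whole stack, whatever its monad structure. Table~\ref{tab:summary} collects the assumptions of our theorems.

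\begin{table}[h]
\centering
\caption{Summary of the main results.}\label{tab:summary}
\begin{tabular}{lll}
\toprule
Theorem & Stacks covered & Conclusion\\\midrule
\ref{thm:taylor} & supports, then a choice monad, then a Taylor term & not a monad\\
\ref{thm:main} & accessible layers and at least one $\Pow$ & necessary conditions\\
\ref{thm:main} & the same, with few constants outside $\Pow$ & exact criterion\\
\ref{thm:malcev} & a Mal'cev term and a constant component & not a monad\\
\ref{thm:boom} & layers from the Boom hierarchy & exact criterion\\\bottomrule
\end{tabular}
\end{table}

Some cases remain open. We have no exact criterion in Theorem~\ref{thm:main} when the outer polynomial functor does not have few constants, and Example~\ref{ex:constants} shows that any such criterion must count them. For finitely supported probability, our results do not decide whether $\mL\mD$ or $\mA\mD$ is a monad.

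\end{document}
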